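\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ovl}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Local arc-analytic algebraicity]{Local arc-analytic algebraicity of analytic and quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

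\begin{abstract}
We show that a real or complex analytic function germ becomes a polynomial with algebraic coefficients after a subanalytic change of variables which is arc-analytic in both directions. The coefficients can be made rational if the base point is allowed to be algebraic. A key step is that every Nash function germ is a polynomial in suitable Nash coordinates. The result extends to the smooth germs of an o-minimal structure exactly when the structure is polynomially bounded.
\end{abstract}

\maketitle

Whitney's example \cite{Wh} shows that a diffeomorphism does not always suffice to make an analytic germ algebraic. A homeomorphism does suffice. This is due to Mostowski \cite{Mo} for sets and to Bilski, Parusi\'nski and Rond \cite{BPR} for functions, and Rond \cite{Ro} showed that the polynomials can be taken with coefficients in $\ovl\Q$. For sets much more is known about the homeomorphism: it can be chosen subanalytic and arc-analytic \cite{BKPR,Ro} and, if the coefficients are unrestricted, tangent to the identity to any order \cite{BKPR}.

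For functions the known proofs lose all this information in their last step. They turn a Nash germ into a polynomial only up to a unit (see also the survey \cite{PR}), and the unit is then removed by the Thom--Mather Isotopy Lemma. Whether the homeomorphism can be subanalytic or arc-analytic is left open in \cite[Remark 6]{Ro}. We show that it can be both, and we gain more control on the coefficients.

\begin{thm}\label{main}
Let $\K=\R$ or $\C$ and let $g,f_1,\ldots,f_l:(\K^n,0)\to(\K,0)$ be analytic germs. There exist a point $a\in\K^n$, polynomials $P,P_1,\ldots,P_l$ and a homeomorphism $h:(\K^n,0)\to(\K^n,a)$ such that
\begin{enumerate}
\item[i)] $g=P\circ h$,
\item[ii)] $|f_j|\asymp|P_j\circ h|$ for every $j$, and $|x|\asymp|h(x)-a|$,
\item[iii)] $h$ is subanalytic, and $h$ and $h^{-1}$ are arc-analytic.
\end{enumerate}
In addition, any one of the following conditions can be imposed:
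\begin{enumerate}
\item[a)] $a=0$ and the polynomials have coefficients in $\ovl\Q\cap\K$;
\item[b)] $a$ has algebraic coordinates and the polynomials have coefficients in $\Q$;
\item[c)] $h(x)=x+O(|x|^m)$ for a prescribed $m\geq2$, and the polynomials have coefficients in the field generated by the Taylor coefficients of $g,f_1,\ldots,f_l$.
\end{enumerate}
\end{thm}

By ii), $h$ maps the germ $\{f_1=\cdots=f_l=0\}$ onto $\{P_1=\cdots=P_l=0\}$, so case a) contains \cite[Theorem 1]{Ro}. We avoid the Isotopy Lemma because the unit mentioned above can be removed by a change of coordinates. This holds for mappings as well.

\begin{thm}\label{nash}
Let $k$ be a subfield of $\K$, let $a\in\K^n$ have coordinates algebraic over $k$, and let $\cN=k(a)\langle x-a\rangle$, with maximal ideal $\fm$. Let $g\in\cN^p$ have generic rank $p$, let $f_1,\ldots,f_l\in\cN\setminus\{0\}$ and let $m\geq2$. Then there exist $\phi\in\cN^n$ with $\phi\equiv x$ mod $\fm^m$, a polynomial map $P\in k[x]^p$, polynomials $P_j\in k[x]$ and units $u_j\in\cN$ such that
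$$g=P\circ\phi,\qquad f_j=u_j\cdot(P_j\circ\phi).$$
In particular every Nash function germ is a polynomial in suitable Nash coordinates.
\end{thm}

The assertion about the $f_j$ goes back to Bochnak and Kucharz \cite{BK} (see \cite[Theorem 5.4]{BPR}). The point of Theorem \ref{nash} is the exact equality $g=P\circ\phi$.

Finally, Theorem \ref{main} holds well beyond the analytic class, with the same regularity along arcs.

\begin{thm}\label{quasi}
Let $\cR$ be a polynomially bounded o-minimal expansion of the real field. Then Theorem \ref{main} holds, with $\K=\R$, for $C^\infty$ germs $g,f_1,\ldots,f_l$ definable in $\cR$, condition iii) being replaced by
\begin{enumerate}
\item[iii$'$)] $h$ is definable, and $h$ and $h^{-1}$ map definable $C^\infty$ arcs to $C^\infty$ arcs.
\end{enumerate}
\end{thm}

By \cite{RSW} this applies to quasianalytic Denjoy--Carleman classes, where Weierstrass preparation is not available \cite{PRo}.

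As in \cite{Mo,BPR,Ro}, we write the given germs as $G(x,z(x))$, where $G(x,z)$ is a Zariski equisingular Nash family, and we trivialize this family by the theorem of Parusi\'nski and P\u aunescu \cite{PP}. The substitution of $z(x)$ into the trivialization is borrowed from \cite{BKPR}. There are two further ingredients. The first is Theorem \ref{nash}, proved in Section \ref{s1}. After a generic projection as in \cite{BK}, we send the poles of a rational function to infinity by a birational shear. This step was suggested by the shifting of singularities of Akbulut and King \cite{AK} and Banecki \cite{Ba}. The second, needed only for Theorem \ref{quasi}, is a substitute for Artin approximation, proved in Section \ref{s2}. The proofs are completed in Section \ref{s3}.

\begin{rem}
One cannot require both $a=0$ and rational coefficients in Theorem \ref{main}. The idea is Teissier's \cite{Te} (see also \cite{PP2}). The Perles configuration \cite[\S5.5]{Gr} gives nine real linear forms $f_j$ on $\K^3$ such that no nine vectors of $\Q^3$ have the same linearly dependent triples. Three germs vanishing at $0$ have independent differentials if and only if their joint norm is $\asymp|x|$. By ii), the vectors $dP_j(a)$ therefore have the same dependent triples as the $f_j$, so they are not all rational.

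This argument says nothing about arbitrary homeomorphisms. We do not decide whether every real analytic function germ is topologically equivalent to the germ \emph{at the origin} of a polynomial over $\Q$. For real algebraic sets with isolated singularities see \cite{GS}.
\end{rem}

\begin{rem}
In cases a) and b), $h$ cannot in general be bi-Lipschitz. There are only countably many models, whereas function germs of two variables have uncountably many bi-Lipschitz types \cite{HP1,HP2}.
\end{rem}

\begin{rem}
The hypotheses of Theorems \ref{nash} and \ref{quasi} cannot be dropped. The Nash map $x\mapsto(x,\sqrt{1+x^3})$ is polynomial in no coordinate, since an elliptic curve is not unirational. If an o-minimal structure is not polynomially bounded, then it defines the exponential \cite{Mi1}. It then defines the smooth function equal to $e^{-1/x}$ for $x>0$ and to $0$ for $x\leq0$, whose germ at $0$ is not topologically equivalent to a polynomial.
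\end{rem}

\noindent\textbf{Notation and terminology.} We write $x=(x_1,\ldots,x_n)$, and $k\langle x\rangle$ is the ring of algebraic power series over $k$. For $k\subset\K$ its elements converge, and they are called Nash germs. We write $u\asymp v$ if $C^{-1}v\leq u\leq Cv$ near the base point, for some $C>0$.

A map is \emph{arc-analytic} if it sends real analytic arcs to real analytic arcs. A definable map is \emph{arc-smooth} if it sends definable $C^\infty$ arcs to $C^\infty$ arcs. In the structure $\R_{\rm an}$, continuous definable germs are subanalytic and the two notions agree. We use the basic properties of o-minimal structures, including the \L ojasiewicz inequality in the polynomially bounded case, as found in \cite{DM}.

\section{Algebraization of Nash germs}\label{s1}

We keep the notation of Theorem \ref{nash}. Let $\fn\subset k[x]$ be the ideal of polynomials vanishing at $a$. Then $\cN$ is the henselization of $k[x]_\fn$.

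\begin{proof}[Proof of Theorem \ref{nash}]
Let $\Delta$ be a nonzero $p\times p$ minor of $\partial g/\partial x$, and let $M$ be an $n\times p$ matrix over $\cN$ with $(\partial g/\partial x)M=\Delta\cdot{\rm Id}$. Set
$$\theta=(x_1-a_1)^mf_1\cdots f_l,\qquad \delta=(x_1-a_1)\Delta^2\theta .$$
Lemma \ref{key} below gives $\psi\equiv x$ mod $\fm^m$ and polynomials $P,P_j$ over $k$ such that $P\circ\psi\equiv g$ and $P_j\circ\psi\equiv f_j$ modulo $\delta$. Thus $P_j\circ\psi$ is $f_j$ times a unit, and
$$P\circ\psi=g+\Delta^2\theta w,\qquad w\in\cN^p,\quad w(a)=0.$$
We remove the error term as in Tougeron's implicit function theorem \cite{To}. By Taylor's formula, for new indeterminates $u=(u_1,\ldots,u_p)$,
$$g(x+\Delta\theta Mu)=g(x)+\Delta^2\theta\,\big(u+\theta Q(x,u)\big),$$
where $Q$ is a vector of algebraic power series in $(x-a,u)$ over $k(a)$. The equation $u+\theta Q(x,u)=w$ has a solution $u\in\cN^p$ with $u(a)=0$, by the implicit function theorem. Put $\tau=x+\Delta\theta Mu$. Then $\tau\equiv x$ mod $\fm^m$ and $g\circ\tau=P\circ\psi$. Moreover $f_j\circ\tau-f_j\in\theta\cN\subset f_j\fm$, so $f_j\circ\tau$ is $f_j$ times a unit. Hence $\phi=\psi\circ\tau^{-1}$ has the required properties.
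\end{proof}

\begin{lem}\label{key}
Let $E\subset\cN$ be finite, let $\delta\in\fm\setminus\{0\}$ and let $m\geq2$. There exists $\psi\in\cN^n$ with $\psi\equiv x$ mod $\fm^m$ such that $E\subset k[\psi]+\delta\cN$.
\end{lem}

\begin{proof}
A prime on a vector means that its last coordinate is omitted. We first express the elements of $E$, modulo $\delta$, as rational functions of suitable coordinates. Then we remove the denominator.

\emph{Step 1.} Since $\cN$ is the henselization of $k[x]_\fn$, there is a finitely generated $k[x]$-algebra $A\subset\cN$ containing $E$ and $\delta$ such that $\fp=A\cap\fm$ satisfies $\fp A_\fp=\fn A_\fp$. We have $A/\fp=k(a)$. The domain $A$ has dimension $n$, so $B=A/\delta A$ has dimension $n-1$.

Choose generators $b_i$ of the $k$-algebra $A$ and monic polynomials $\mu_i$ over $k$ such that $w_i=\mu_i(b_i)\in\fp^m$. Then $B$ is finite over $k[x',w]$. By linear Noether normalization, $B$ is finite over $k[M_1x'+M_2w]$ for generic matrices $M_1,M_2$ over $k$ with $n-1$ rows. We may take $M_1$ invertible. Then $B$ is finite over $k[\phi']$, where
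$$\phi'=x'+M_1^{-1}M_2w\equiv x'\mod\fp^m.$$
The fiber of $\phi':{\rm Spec}\,B\to\mathbb A^{n-1}_k$ through $\fp$ consists of finitely many closed points $\fp,\fp_1,\ldots,\fp_r$. Fix $c\in k$ with $c\neq a_n$. By the Chinese Remainder Theorem there is $\phi_n\in A$ congruent to $x_n$ modulo $\fp^m$ and to $c$ modulo each $\fp_i$. Put $\phi=(\phi',\phi_n)$.

We view $B$ as a finite $k[y]$-algebra through $y\mapsto\phi$, and we write $\fn$ also for the ideal of $a$ in $k[y]$. By construction $\fp$ is the only prime of $B$ over $\fn$, so $B_\fn=B_\fp$. Since $\phi\equiv x$ mod $\fp^2$, we have $\fn B_\fp=\fp B_\fp$. Therefore $B_\fn/\fn B_\fn=k[y]/\fn$, and $k[y]_\fn\to B_\fn$ is onto by Nakayama's Lemma. So there is $s\in k[y]$ with $s(a)\neq0$ and
\begin{equation}\label{e1}
s(\phi)A\subset k[\phi]+\delta A.
\end{equation}
Since $\dim B<n$, there is a nonzero $D\in k[y]$ with
\begin{equation}\label{e2}
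D(\phi)\in\delta\cN.
\end{equation}
Necessarily $D(a)=0$. Removing the irreducible factors of $D$ which do not vanish at $a$ preserves \eqref{e2}, so we may assume that $D$ and $s$ are coprime.

\emph{Step 2.} We claim that there is $\rho\in(k[y]_\fn)^n$ with $\rho\equiv y$ mod $\fn^m$ and
\begin{equation}\label{e3}
y_1,\ldots,y_n,\ 1/s\ \in\ k[\rho]+D\,k[y]_\fn .
\end{equation}
By \eqref{e1} and \eqref{e2}, the lemma then holds with $\psi=\rho\circ\phi$.

The claim is invariant under linear changes of coordinates over $k$. The set $W=\{D=s=0\}\subset\C^n$ has dimension at most $n-2$ and does not contain $a$. After a generic linear change we may thus assume that $D$ is monic in $y_n$, of degree $d\geq1$, and that the line $\{y'=a'\}$ misses $W$. The resultant $q\in k[y']$ of $D$ and $s$ with respect to $y_n$ belongs to $(D,s)$, and $q(a')\neq0$. Choose $q^*\in k[y']$ such that $qq^*-1$ lies in the $m$-th power of the ideal of $a'$, and set
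$$t=y_n+\frac1q,\qquad\rho=(y',\,t-q^*).$$
Then $\rho\equiv y$ mod $\fn^m$ and $k[\rho]=k[y',t]$. Since $D$ is monic,
$$q^dD(y)=q^dD\big(y',t-1/q\big)=(-1)^d+q\,D^*(y',t)$$
for some polynomial $D^*$ over $k$. Dividing by $q$, we see that $1/q$ belongs to the ring $k[\rho]+D\,k[y]_\fn$. So does $y_n=t-1/q$. Finally $q\equiv ss^*$ mod $D$ for some $s^*\in k[y]$, whence $1/s\equiv s^*/q$. This proves \eqref{e3}.
\end{proof}

\section{Two approximation results}\label{s2}

Fix a polynomially bounded o-minimal structure $\cR$ on the real field. Let $\cC$ be the ring of germs at $0\in\R^n$ of definable $C^\infty$ functions. A definable $C^\infty$ function on a connected open set is zero as soon as it is flat at one point \cite{Mi2}, so we regard $\cC$ as a subring of $\R[[x]]$. Let $\cA\supset\cC$ be the ring of germs of definable arc-smooth functions of class $C^1$. It is local, and a Nash function of elements of $\cA$ belongs to $\cA$.

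\begin{thm}\label{approx}
Let $F\in\cC[y]^p$, where $y=(y_1,\ldots,y_r)$, and let $\hat y\in\R[[x]]^r$ satisfy $F(\hat y)=0$. For every $m\geq1$ there is $y\in\cA^r$ such that $F(y)=0$ and $y$ differs by $O(|x|^m)$ from the truncation of $\hat y$ in degrees $<m$.
\end{thm}

For one equation in one unknown, smooth solutions are obtained in \cite{BBB}. For systems we proceed by Noetherian induction, with a Newton step in the manner of Elkik \cite{El}. We use Popescu's theorem \cite{Po}, \cite[Tags 07GC and 07CI]{St} in the following form.

\medskip
\noindent{\bf (P)} \emph{Let $A\to A'$ be a regular morphism of Noetherian rings and let $\hat y$ be a solution in $A'$ of $F\in A[y]^p$. There exist indeterminates $Y$ containing $y$, polynomials $H\in A[Y]^q$, a $q\times q$ minor $\delta$ of $\partial H/\partial Y$ and a solution $\hat Y$ of $H=0$ in $A'$ extending $\hat y$, such that $F_i\in(H)$ for all $i$ and $1\in(H,\delta)$.}
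\medskip

Indeed $A[y]/(F)\to A'$ factors through a standard smooth $A$-algebra, and one adds to its presentation the equations giving the images of the $y_i$.

By a \emph{zero set} we mean a germ $Z=\{\sigma=0\}$ with $\sigma\in\cC$ and $\sigma(0)=0$. We denote by $I(Z)\subset\cC$ its vanishing ideal and by $d_Z$ the distance to $Z$. For $N\geq1$ we consider the ideal
$$J_Z^N=\{u\in\cA\ :\ |u|+|\nabla u|=O(d_Z^N)\}.$$

\begin{lem}\label{elem}
Let $Z=\{\sigma=0\}$ be a zero set.
\begin{enumerate}
\item[i)] $\cC\cap I(Z)\R[[x]]=I(Z)$.
\item[ii)] $\cC\cap I(Z)^{N+1}\R[[x]]\subset J_Z^N$.
\item[iii)] $J_Z^N\subset\sigma\cA$ for $N$ large.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $f=\sum\hat c_if_i\in\cC$ with $f_i\in I(Z)$. Truncating the $\hat c_i$ shows that $f=O(|x|^N)$ on $Z$, for every $N$. By polynomial boundedness, the definable function $\epsilon\mapsto\max\{|f(x)|:x\in Z,\ |x|\leq\epsilon\}$ vanishes for small $\epsilon$.

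ii) The derivatives of order at most $N$ of such a germ vanish on $Z$ by i). Apply Taylor's formula at a nearest point of $Z$.

iii) For $N$ large the \L ojasiewicz inequality gives $d_Z^N=O(|\sigma|^3)$. Let $u\in J_Z^N$ and extend $u/\sigma$ by $0$ on $Z$. This function is $O(\sigma^2)$ and its gradient off $Z$ is $O(|\sigma|)$, so it is $C^1$. Along a definable smooth arc, $\sigma$ either vanishes identically or has only zeros of finite order. In both cases the bounded quotient $u/\sigma$ is smooth along the arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Write $\hat y$ as its truncation plus $\sum_{|\alpha|=m}x^\alpha\hat y_\alpha$ and take the $y_\alpha$ as unknowns. This reduces the theorem to the existence of some solution in $\cA$. We prove the following for every zero set $Z$:

\smallskip
\noindent$(S_Z)$\quad \emph{for every system $F$ having a formal solution and every $N$, there is a vector $y$ over $\cA$ such that all $F_i(y)$ lie in $J_Z^N$.}
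\smallskip

For $Z=(\R^n,0)$ we have $J_Z^N=0$, which gives the theorem. For $Z=\{0\}$ it suffices to truncate $\hat y$. By Lemma \ref{elem} i), $Z$ is determined by the ideal $I(Z)\R[[x]]$, so zero sets satisfy the descending chain condition. We may thus assume that $Z=\{\sigma=0\}\neq\{0\}$ and that $(S_{Z'})$ holds for all zero sets $Z'\subsetneq Z$. Fix $F$, $\hat y$ and $N\geq2$.

\emph{Step 1: a regular morphism.} The ideal $I=I(Z)$ is radical and does not contain $|x|^2$. Choose a minimal prime $\fp$ of $I$ with $|x|^2\notin\fp$, and set $S=\cC\setminus\fp$. Then $S^{-1}I=S^{-1}\fp$, so $\kappa=S^{-1}(\cC/I)$ is a field. Put $\Lambda=S^{-1}\R[[x]]$ and $R=\Lambda/I\Lambda$. By Lemma \ref{elem} i), $R\neq0$.

Choose $e_1,\ldots,e_c\in I$, with $c\geq0$ maximal, having a $c\times c$ Jacobian minor $\Delta$ in $S$, say with respect to $x_1,\ldots,x_c$. Let $D_1,\ldots,D_n$ be the commuting derivations dual to $e_1,\ldots,e_c,x_{c+1},\ldots,x_n$. They act on $S^{-1}\cC$ and on $\Lambda$, and $\Lambda/(e)$ is regular. For $f\in I$ and $j>c$, the element $\Delta D_jf$ is a Jacobian minor of $(e,f)$ of size $c+1$, so it lies in $\fp$. Hence $I\Lambda$ is stable under $D_{c+1},\ldots,D_n$. As the characteristic is zero, so is each of its minimal primes $\fq$.

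In $\R[[x]]$ the height of a prime equals the rank of its Jacobian matrix modulo that prime \cite[\S30]{Ma}. So $\fq$ has height at most $c$, and it is a minimal prime of $(e)$. Now $\Lambda/(e)$ is a finite product of regular domains, and we have shown that $I$ generates either zero or the unit ideal in each factor. Therefore $R$ is regular and
\begin{equation}\label{e4}
I\Lambda=(e)+I^2\Lambda .
\end{equation}

With new indeterminates $E=(E_1,\ldots,E_c)$, consider the ring morphism
$$T:\Lambda\to R[E]/(E)^{N+1},\qquad T(f)=\sum_{\alpha\in\mathbb N^c,\ |\alpha|\leq N}(D^\alpha f\bmod I\Lambda)\,\frac{E^\alpha}{\alpha!}.$$
We have $T(e_i)=E_i$, and the constant term of $T(f)$ is the class of $f$. So $T$ is onto and maps $S^{-1}\cC$ onto $\kappa[E]/(E)^{N+1}$. Its kernel contains $I^{N+1}\Lambda$. Conversely, let $f\in I^j\Lambda\cap\ker T$ with $j\leq N$. By \eqref{e4} we can write $f\equiv\sum_{|\alpha|=j}f_\alpha e^\alpha$ mod $I^{j+1}\Lambda$. The degree $j$ part of $T(f)$ shows that $f_\alpha\in I\Lambda$, so $f\in I^{j+1}\Lambda$. Thus $\ker T=I^{N+1}\Lambda$.

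Put $\fk=\cC\cap I^{N+1}\R[[x]]$. Then $T$ identifies the inclusion
\begin{equation}\label{e5}
S^{-1}(\cC/\fk)\to\Lambda/I^{N+1}\Lambda
\end{equation}
with $\kappa[E]/(E)^{N+1}\to R[E]/(E)^{N+1}$. This is a finite base change of $\kappa\to R$, so it is a regular morphism of Noetherian rings.

\emph{Step 2: an approximate solution.} We apply (P) to \eqref{e5}. To clear denominators, we multiply the new indeterminates and the equations by elements of $S$. We obtain $H\in\cC[Y]^q$, a minor $\delta$, a vector $\hat Y$ over $\R[[x]]$ extending $\hat y$, and $t\in S$ such that $H_i(\hat Y)\in I^{N+1}\R[[x]]$ and
\begin{equation}\label{e6}
t\in(H,\delta)+\fk\,\cC[Y],\qquad tF_i\in(H)+\fk\,\cC[Y].
\end{equation}
Multiplying $t$ by $|x|^2$, we may assume that $t(0)=0$. Put $\nu=2N+4$ and $\sigma'=t^\nu+\sigma^{2N+2}$. Since $t\notin I$, the zero set $Z'$ of $\sigma'$ is strictly contained in $Z$.

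For suitable $k_j\in I^{N+1}$, the system
$$F(y)=0,\qquad H_i(Y)=\sum_jk_jU_{ij}\quad(1\leq i\leq q)$$
in the unknowns $(Y,U)$ has a formal solution. By $(S_{Z'})$ and Lemma \ref{elem} iii), it has a solution in $\cA$ modulo $\sigma'$. Write $J=J_Z^N$. Since $\fk\subset J$ by Lemma \ref{elem} ii), we get a vector $Y^0$ over $\cA$, with $y$-part $y^0$, such that
$$F_i(y^0),\ H_i(Y^0)\ \in\ t^\nu\cA+J.$$

\emph{Step 3: the correction.} Let $\delta_0=\delta(Y^0)$. By \eqref{e6} we have $t\in\delta_0\cA+t^\nu\cA+J$, hence $t\in\delta_0\cA+J$ because $t(0)=0$. So $H(Y^0)\equiv\delta_0^2w$ mod $J$, with $w\in t^{\nu-2}\cA^q$. Take a matrix $M$ over $\cA$ with $\frac{\partial H}{\partial Y}(Y^0)M=\delta_0\cdot{\rm Id}$. Then
$$H(Y^0+\delta_0Mu)\equiv\delta_0^2\big(w+u+Q(u)\big)\mod J,$$
where the components of $Q$ lie in $(u)^2\cA[u]$. The small solution $u$ of $w+u+Q(u)=0$ is a Nash function of $w$ and of the coefficients of $Q$, and it vanishes for $w=0$. Hence $u\in t^{\nu-2}\cA^q$.

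Let $y$ be the $y$-part of $Y^0+\delta_0Mu$, and let $v=F_i(y)$. By construction and by \eqref{e6},
$$v\in t^{\nu-2}\cA+J,\qquad tv\in J.$$
Where $t^2\leq d_Z$, the first relation gives $|v|+|\nabla v|=O(|t|^{\nu-3}+d_Z^N)=O(d_Z^N)$. Where $t^2>d_Z$, the second gives $|v|+|\nabla v|=O(d_Z^N/t^2)=O(d_Z^{N-1})$. Thus $v\in J_Z^{N-1}$. As $N$ is arbitrary, $(S_Z)$ follows.
\end{proof}

The second result is a formal version of the nested parametrization used in \cite{BPR,Ro} (compare \cite[Theorem 11.4]{Sp}). We give the proof because we need to keep track of the coefficients.

Let $k$ be a subfield of $\K$ and let $c$ be a point with coordinates in $k$. We call a vector of analytic germs at $c$ \emph{$k$-implicit} if it is part of a vector $w(v)$ such that $w(c)$ has coordinates in $k$ and $H(v,w(v))=0$, where $H$ is a polynomial system over $\Q$ and the matrix $\partial H/\partial w$ is square and invertible at $(c,w(c))$. Such germs belong to $k\langle v-c\rangle$. We set $X=(x_0,x_1,\ldots,x_n)$ and $X^i=(x_0,\ldots,x_i)$, with $X^{-1}$ empty.

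\begin{prop}\label{nested}
Let $F\in\Q[X,y]^p$, where $y=(y^{-1},y^0,\ldots,y^n)$ is divided into blocks. Let $\hat y$ be a solution of $F=0$ such that $\hat y^i$ has entries in $k[[X^i]]$. Then there exist $\hat z\in k[[X]]^s$ and a $k$-implicit vector $y(X,z)$ at $(0,\hat z(0))$ such that $y^i$ depends only on $(X^i,z)$ and
$$F(X,y(X,z))=0,\qquad\hat y=y(X,\hat z(X)).$$
\end{prop}

\begin{proof}
We use induction on $n\geq-1$. For $n=-1$ we apply (P) to $\Q\to k$, solve $H=0$ near $\hat Y$ for the $q$ indeterminates selected by $\delta$, and call the remaining ones $z$.

Let $n\geq0$ and $A=k[[X^{n-1}]]$. The morphism $A[x_n]\to k[[X]]$ is regular since $A[x_n]$ is excellent. We apply (P) to the system $F(X,\hat y^{<n},y^n)$ and get identities $F_i=\sum_jQ_{ij}H_j$ in $A[x_n,Y]$. Let $\hat c$ be the vector of the coefficients in $A$ of the $H_j$ and the $Q_{ij}$. Expanding
$$F_i(X,y^{<n},y^n)=\sum_jQ_{ij}(c,x_n,Y)H_j(c,x_n,Y)$$
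in $(x_n,Y)$ gives a system over $\Q[X^{n-1}]$ with the nested solution $(\hat y^{<n},\hat c)$. By induction this solution is obtained from $k$-implicit solutions $y^{<n}(X^{n-1},z')$, $c(X^{n-1},z')$ by a substitution $z'=\hat z'$.

Since $\delta(\hat Y)$ is a unit, the system $H(c(X^{n-1},z'),x_n,Y)=0$ can be solved near $(0,\hat z'(0),\hat Y(0))$ for $q$ of the indeterminates $Y$, in terms of $X$, $z'$ and the remaining ones, which we call $z''$. The solution is $k$-implicit and satisfies $F=0$. Let $\hat z''$ be the corresponding part of $\hat Y$. By uniqueness in the implicit function theorem, the substitution of $\hat z=(\hat z',\hat z'')$ gives back $\hat Y$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quasi}}\label{s3}

By a \emph{trivialization} we mean a germ $\Theta:(\K^s\times\K^N,(\zeta,0))\to\K^N$ with the following properties:
\begin{itemize}
\item $\Theta(z,0)=0$ and $\Theta(\zeta,x)=x$;
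\item $(z,x)\mapsto(z,\Theta(z,x))$ is a semialgebraic homeomorphism germ, which is arc-analytic together with its inverse;
\item $\partial\Theta/\partial z$ exists and is continuous in $(z,x)$.
\end{itemize}

The generalized discriminants of a monic polynomial are universal polynomials over $\mathbb Z$ in its coefficients. The index of the first nonzero one determines the number of distinct roots (see \cite{BPR}). For the polynomial $1$ we take the discriminant to be $1$.

\begin{thm}[Parusi\'nski--P\u aunescu]\label{pp}
Let $F_0=1$. For $1\leq i\leq n$ let $F_i(X^i,z)$ be a monic polynomial in $x_i$ whose other coefficients are Nash germs at $(0,\zeta)$ vanishing for $X^{i-1}=0$. Assume that the first nonzero generalized discriminant of each $F_i$ is the product of $F_{i-1}$, a power of $x_0$ and a unit. Then there is a trivialization $\Psi(z,X)$ which preserves the coordinate $x_0$ and satisfies
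$$|B(\Psi(z,X),z)|\asymp|B(X,\zeta)|$$
for every analytic germ $B$ dividing $x_0^qF_n$ for some $q$.
\end{thm}

This is \cite[Theorem 3.3]{PP}, in the variant for functions given in Section 3 of that paper, combined with \cite[Propositions 1.3 and 1.9]{PP}. The powers of $x_0$ are allowed because the induction starts from the identity in $x_0$ and only requires each discriminant to satisfy the displayed estimate. For semialgebraicity in the Nash case see also \cite[Theorem 2.2]{BKPR}.

\begin{prop}\label{family}
Let $k\subset\K$ and let $g_0,\ldots,g_l\in k[[x]]$ be nonzero series without constant term. There exist $\hat z\in k[[x]]^s$, a $k$-implicit vector $(G_0,\ldots,G_l)(x,z)$ at $(0,\zeta)$, where $\zeta=\hat z(0)$, and a trivialization $\Theta(z,x)$ such that $G_j(0,z)=0$, $g_j=G_j(x,\hat z(x))$ and
\begin{equation}\label{e7}
G_0(\Theta(z,x),z)=G_0(x,\zeta),\qquad|G_j(\Theta(z,x),z)|\asymp|G_j(x,\zeta)|.
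\end{equation}
\end{prop}

\begin{proof}
We work with the graph of $g_0$, as in \cite{BPR}. Set $\Delta_n=(x_0-g_0)g_1\cdots g_l$. Suppose that a nonzero series $\Delta_i\in k[[X^i]]$ has been defined, with $i\geq1$. After a linear change of $x_1,\ldots,x_i$ over $\Q$, formal Weierstrass preparation gives
\begin{equation}\label{e8}
\Delta_i=u_i\,x_0^{q_i}\,W_i,
\end{equation}
where $u_i$ is a unit and $W_i$ is a Weierstrass polynomial in $x_i$. Let $\Delta_{i-1}$ be the first nonzero generalized discriminant of $W_i$. At the last stage \eqref{e8} holds for $i=0$ with $W_0=1$. Each linear change preserves the form of the earlier relations, and these changes can be undone at the end of the proof.

Write $g_j=\sum_{i=1}^nx_ib_{ji}$. Write each non-leading coefficient of $W_i$ as a combination of $x_0,\ldots,x_{i-1}$ with coefficients in $k[[X^{i-1}]]$. We take as unknowns these last coefficients, the $u_i\in k[[X^i]]$ and the $b_{ji}\in k[[X]]$. The identities \eqref{e8}, together with the vanishing of the generalized discriminants preceding each $\Delta_{i-1}$, form a system over $\Q[X]$ with a nested solution.

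Proposition \ref{nested} gives a $k$-implicit solution in $(X,z)$, which specializes to the given one for some $z=\tilde z(X)$. Put $\zeta=\tilde z(0)$. Let $F_i(X^i,z)$ and $B_j=\sum_{i\geq1}x_ib_{ji}(X,z)$ be the resulting deformations of $W_i$ and $g_j$. The $F_i$ satisfy the hypotheses of Theorem \ref{pp}, and $x_0-B_0,B_1,\ldots,B_l$ divide $x_0^{q_n}F_n$. Let $\Psi$ be the trivialization given by that theorem.

Since $B_0$ vanishes for $x=0$, the equation $x_0=B_0$ defines a graph $x_0=G_0(x,z)$. Put
$$G_j(x,z)=B_j(G_0(x,z),x,z),\qquad\hat z(x)=\tilde z(g_0(x),x).$$
Adding the unknown $x_0$ and the equation $x_0=B_0$ to the defining system shows that $G$ is $k$-implicit. We have $g_j=B_j(g_0,x,\hat z)$. By uniqueness of the implicit function, $g_0=G_0(x,\hat z)$, and then $g_j=G_j(x,\hat z)$ for all $j$.

Finally, $\Psi(z,\cdot)$ maps the graph of $G_0(\cdot,\zeta)$ onto the graph of $G_0(\cdot,z)$ and preserves $x_0$. So the formula
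$$\Psi(z,G_0(x,\zeta),x)=(G_0(x,\zeta),\Theta(z,x))$$
defines a trivialization $\Theta$ satisfying \eqref{e7}.
\end{proof}

In the next lemma, when $\K=\C$, we identify $\C$ with $\R^2$.

\begin{lem}\label{subst}
Let $\Theta$ be a trivialization and let $z:(\K^n,0)\to(\K^s,\zeta)$ be definable, arc-smooth and $C^1$. Then the relation
$$\Theta(z(x),h_z(x))=x$$
defines a definable homeomorphism germ $h_z$ of $(\K^n,0)$, and both $h_z$ and $h_z^{-1}$ are arc-smooth.
\end{lem}

\begin{proof}
We start with two observations. First, a definable function on an open interval is $C^\infty$ if it has polynomial asymptotic expansions of all orders at each point. Indeed it is $C^r$ off a finite set, and by l'H\^opital's rule the $j$-th derivative of a definable remainder $o(t^r)$ is $o(t^{r-j})$ for $j\leq r$. Second, a continuous semialgebraic arc-analytic map is arc-smooth. Indeed it is locally H\"older, so replacing a smooth arc by its Taylor polynomials yields expansions of all orders of the image arc.

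It follows that $h_z$ is continuous, definable and arc-smooth. The derivative $\partial\Theta/\partial z$ is continuous and vanishes at the points $(z,0)$. So for $y$ small, $x\mapsto\Theta(z(x),y)$ is a $\frac12$-contraction of a fixed small closed ball centered at $0$. Its fixed point depends continuously on $y$ and provides the inverse of $h_z$.

Let $\gamma(t)$ be a definable smooth arc near the origin and put $\xi(t)=h_z^{-1}(\gamma(t))$. We show that $\xi$ has expansions of all orders at any given parameter value, say $t=0$. Set $\Omega(t,x)=x-\Theta(z(x),\gamma(t))$, so that $\Omega(t,\xi(t))=0$. The derivative $\partial\Omega/\partial x$ is continuous, and its value $M$ at $(0,\xi(0))$ is invertible. Suppose that $\xi-\pi=o(t^r)$ for a polynomial arc $\pi$. This is true for $r=0$ by continuity. Then
$$\Omega(t,\pi(t))=(M+o(1))\,(\pi(t)-\xi(t)).$$
The left-hand side is smooth and is $o(t^r)$, so it equals $ct^{r+1}+o(t^{r+1})$ for some vector $c$. Hence $\xi=\pi-M^{-1}c\,t^{r+1}+o(t^{r+1})$, and we conclude by induction on $r$.
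\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quasi}]
For Theorem \ref{main} we take $\cR=\R_{\rm an}$. Zero germs are represented by the zero polynomial, so we may assume that all the germs are nonzero. We add $x_1,\ldots,x_n$ to the list of the $f_j$, and we write $g_0=g$ and $g_j=f_j$. Let $k$ be the field generated by their Taylor coefficients. We apply Proposition \ref{family} to their Taylor series.

Let $H(x,z,w)=0$ be the polynomial system defining the $k$-implicit vector $G$, numbered so that $G_j=w_j$. The system
$$H(x,z,w)=0,\qquad w_j=g_j(x)\quad(0\leq j\leq l)$$
in the unknowns $(z,w)$ has the formal solution $(\hat z,w(x,\hat z))$. In the analytic case Artin's theorem \cite{Ar} gives a convergent solution which agrees with it in degrees $<m$. In the definable case Theorem \ref{approx} gives such a solution in $\cA$. By uniqueness in the implicit function theorem, its $z$-part satisfies
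$$g_j(x)=G_j(x,z(x)).$$
Lemma \ref{subst} applies to $z(x)$. By \eqref{e7},
\begin{equation}\label{e9}
g_0=G_0(h_z,\zeta),\qquad|g_j|\asymp|G_j(h_z,\zeta)|.
\end{equation}

\emph{Cases a) and b).} Choose $\zeta'\in(\ovl\Q\cap\K)^s$ close to $\zeta$, and put
$$g_j'=G_j(x,\zeta'),\qquad h'=\Theta(\zeta',h_z).$$
Then $h'$ is a definable homeomorphism germ of $(\K^n,0)$, arc-smooth in both directions. By \eqref{e7} and \eqref{e9},
\begin{equation}\label{e10}
g_0=g_0'\circ h',\qquad|g_j|\asymp|g'_j\circ h'|.
\end{equation}
In particular no $g_j'$ is zero, and $g_0'$ has generic rank $1$. Since $G(0,z)=0$, the germs $g_j$ and $G_j(\cdot,\zeta)$ have the same differential at $0$. So for $\zeta'$ close to $\zeta$, the $g_j'$ corresponding to $x_1,\ldots,x_n$ form a system of coordinates, and \eqref{e10} gives $|h'(x)|\asymp|x|$.

The point $w(0,\zeta')$ is a nondegenerate solution of a square system over $\ovl\Q$. Hence its coordinates and those of $\zeta'$ generate a number field $L=\Q(\alpha)\subset\K$, and $g'_j\in L\langle x\rangle$.

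For a), we apply Theorem \ref{nash} to the $g_j'$, over the field $L$ and with $a=0$, and we set $h=\phi\circ h'$. For b), we put $a=(\alpha,0,\ldots,0)$, so that $\Q(a)=L$. We apply Theorem \ref{nash} over the field $\Q$ to the germs $g_j'(x-a)$, and we set $h=\phi(a+h')$. Since $\phi$ is a Nash diffeomorphism fixing $a$, in both cases $h$ has all the required properties.

\emph{Case c).} Let $z'\in k[x]^s$ be the truncation of $\hat z$ in degrees $<m$, and put
$$g'_j=G_j(x,z'(x))\in k\langle x\rangle,\qquad h'=h_{z'}^{-1}\circ h_z.$$
Relation \eqref{e9} and its analogue for $z'$ give \eqref{e10} again. Let $y=h_z(x)$. Then $x=\Theta(z(x),y)$ and $h'(x)=\Theta(z'(h'(x)),y)$. Since $\partial\Theta/\partial z$ tends to $0$ with $y$,
$$|h'(x)-x|\leq o(1)\,|z'(h'(x))-z(x)|\leq o(1)\,\big(|h'(x)-x|+|x|^m\big).$$
Thus $h'(x)=x+O(|x|^m)$. We apply Theorem \ref{nash} to the $g_j'$, over the field $k$ and with $a=0$. The homeomorphism $h=\phi\circ h'$ then satisfies c) and the other assertions.
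\end{proof}

\end{document}
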